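# Extreme mass ratio orbits around spinning black holes surrounded by matter: the action-angle Hamiltonian for all eccentricities and multipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter around a massive black hole shifts the orbital frequencies of an extreme mass ratio inspiral (EMRI). Explicit action-angle Hamiltonians for this effect have been limited to a quadrupolar tide, and either to a non-rotating hole or to circular orbits. We remove these restrictions. To linear order in the mass of the enclosing matter, we obtain the Hamiltonian of a test body without expanding in the black hole spin, the eccentricity, the inclination or the distance of the matter. It is a geometrically convergent multipole series, and the orbital factor of every term has a closed form in complete elliptic integrals. We also determine the coefficients of the series from the stress-energy of the matter. When the matter is a star on a bound geodesic, the result is the fully relativistic secular interaction of two arbitrary non-crossing orbits around a Kerr black hole. We apply it to a ring at finite radius, to nodal precession and to the innermost stable spherical orbit. Only the conservative dynamics is treated.

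## I. Introduction

An EMRI consists of a stellar-mass compact object that spirals slowly into a massive black hole. Space-based detectors will follow such systems for about $10^5$ cycles, so the gravity of nearby stars and gas may leave a measurable trace in the phase. Because the inspiral is slow, it is best described as a drift through invariant tori labeled by actions [1]. The conservative input to this description is a single function: the Hamiltonian expressed in terms of the actions.

For an isolated Kerr black hole the actions and frequencies are known [2,3]. Polcar, Lukes-Gerakopoulos and Witzany [4] added surrounding matter. They placed a Schwarzschild black hole inside a distant ring and kept the redshift, the frame dragging and the quadrupolar tide of the ring. They then built the Hamiltonian by Lie series, to fourth order in the deviation from a circular orbit. The same method was later applied to isolated Kerr black holes [5]. Resonance crossings [6] and wave generation [7] have since been studied in the ring model.

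Secular quadrupolar effects around a Schwarzschild black hole were also derived in Refs. [8]. For a spinning hole the tidal metric is known [9], and the closest result to ours is that of Cocco et al. [10], who obtained the secular Hamiltonian of circular orbits in a quadrupolar tide. Generic Kerr orbits have been studied numerically, mainly near resonances [11,12]. The field of a ring at finite distance is known for a Schwarzschild black hole [13] and, as a mode sum, for Kerr [14]. We know of no analytic Hamiltonian for generic Kerr orbits, even in a quadrupolar tide.

Here we derive that Hamiltonian for any enclosing matter. It is given by Eqs. (15) and (16), and its quadrupole term is written out in Eq. (22). For two orbiting bodies it becomes Eq. (19), the relativistic counterpart of Gauss's ring-averaged interaction used in stellar dynamics [15]. The derivation has two steps. We first find a total derivative whose subtraction separates the perturbation of the geodesic Hamiltonian. We then use reciprocity to show that the same orbital averages describe the matter.

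Section II recalls the perturbation theory that we need. Section III derives the Hamiltonian, and Sec. IV evaluates its coefficients for stars and rings. Section V gives applications and Sec. VI discusses what remains open. The appendices contain the derivation of the perturbed field, the reduction to elliptic integrals and analytic checks. We set $G=c=1$.

## II. Canonical perturbation theory

### A. Action-angle coordinates for Kerr geodesics

The black hole has mass $M$ and angular momentum $S=aM$, with $|a|<M$. We use Boyer-Lindquist coordinates with $z=\cos\theta$, and momenta per unit mass with $E=-p_t$ and $L=p_\phi$. We abbreviate

$$
\begin{gathered}
n=1-z^2,\qquad \Sigma=r^2+a^2z^2,\qquad \Delta=r^2-2Mr+a^2,\qquad \kappa=1-E^2,\\
A(r)=E(r^2+a^2)-aL,\qquad B=aL-2MEr,\qquad D=L-aEn .
\end{gathered}
$$

Evolution in Mino time, $d\tau=\Sigma\,d\lambda$, is generated by

$$
H_\lambda=\frac12\Big[\Delta p_r^2-\frac{A^2}{\Delta}+r^2\Big]+\frac12\Big[np_z^2+\frac{D^2}{n}+a^2z^2\Big]=0 . \tag{1}
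$$

The two brackets equal $-K$ and $K$, where $K$ is Carter's constant. With a dot for $d/d\lambda$,

$$
\begin{aligned}
\dot r^2&=V(r)=-\kappa r^4+2Mr^3-br^2+2MKr-a^2C,\\
\dot z^2&=U(z)=C-bz^2+a^2\kappa z^4,
\end{aligned} \tag{2}
$$

where $C=K-(L-aE)^2$ and $b=C+L^2+a^2\kappa$.

On a bound orbit, $r$ and $z$ are periodic functions of angles $q_r$ and $q_\theta$, which advance at constant rates $\Upsilon_r$ and $\Upsilon_\theta$. We write $\langle\cdot\rangle$ for the average over both angles. The average of a radial function times a polar function is the product of their averages. The mean rates of $t$ and $\phi$ are

$$
\Upsilon_t=\langle (r^2+a^2)A/\Delta+aD\rangle,\qquad \Upsilon_\phi=\langle aA/\Delta+D/n\rangle .
$$

All four rates are known in complete elliptic integrals [3].

The actions are $\mathbf J=(J_r,J_\theta,L)$, with $2\pi J_r=\oint p_r\,dr$ and $2\pi J_\theta=\oint p_z\,dz$. They define the Kerr functions $E(\mathbf J)$ and $K(\mathbf J)$. Differentiating the two integrals gives

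$$
\begin{aligned}
\Upsilon_t\,dE&=\Upsilon_r\,dJ_r+\Upsilon_\theta\,dJ_\theta+\Upsilon_\phi\,dL,\\
\tfrac12\,dK&=\Upsilon_\theta\,dJ_\theta-a\langle D\rangle\,dE+\langle D/n\rangle\,dL .
\end{aligned} \tag{3}
$$

Any explicit function of $(E,L,K)$ can therefore be differentiated with respect to the actions without inverting the integrals.

### B. First-order normal form

A stationary axisymmetric metric perturbation $h_{\mu\nu}$ adds $\delta H_\lambda=-\frac12\Sigma h^{\mu\nu}p_\mu p_\nu$ to Eq. (1). A Lie transformation whose generator solves

$$
\dot\chi=\delta H_\lambda-\langle\delta H_\lambda\rangle \tag{4}
$$

replaces this term by its average. Solving the mass-shell constraint for the energy then gives the Hamiltonian for evolution in $t$ (see, e.g., [16,17]):

$$
H(\mathbf J)=E(\mathbf J)+\delta E[h],\qquad \delta E[h]=-\frac{\langle\Sigma h^{\mu\nu}p_\mu p_\nu\rangle}{2\Upsilon_t}. \tag{5}
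$$

The orbital frequencies are $\Omega_i=\partial H/\partial J_i$. A gauge vector $\xi$ changes $\delta H_\lambda$ by $-d(\xi^\mu p_\mu)/d\lambda$. Hence $\delta E$ is invariant whenever $\xi$ is independent of $t$ and $\phi$.

If $h$ depends on $\phi$ and quasi-periodically on $t$, the non-resonant normal form includes an average over these variables as well. Only the time- and azimuth-averaged stress-energy then contributes. We may therefore take the matter to be stationary and axisymmetric.

## III. Tidally perturbed Kerr orbits

### A. A spinning black hole inside a matter distribution

Let $T^{\mu\nu}$ be conserved on the Kerr background and supported in a bounded part of the region $r\ge r_{\rm m}$. The orbit has apocenter $r_1<r_{\rm m}$. The field $h$ is the stationary axisymmetric solution of the linearized Einstein equations with three properties:

1. It is smooth on the axis and on the future horizon.
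2. It falls off as $1/r$, so that $t$ and $\phi$ refer to distant observers.
3. It carries no mass or angular momentum inside $r_{\rm m}$. This defines $M$ and $S$.

Vacuum perturbations can be generated from a Hertz potential [18]. We write this potential as $u(r,z)/n$, and Teukolsky's equation becomes

$$
\mathcal Tu\equiv\Delta u_{rr}-\Delta'u_r+nu_{zz}+2zu_z=0 . \tag{6}
$$

The resulting metric $h[u]$ is most symmetric in the variables

$$
s=iaz,\qquad \zeta=r-s,\qquad \bar\zeta=r+s,\qquad \psi=-a^2u,
$$

$$
\alpha=p_r-\frac A\Delta,\qquad \gamma=\frac1a\Big(ip_z+\frac Dn\Big).
$$

Appendix A shows that $h[u]$ contributes $\delta H_\lambda=\operatorname{Re}W$, where

$$
\begin{aligned}
W&=\frac{\zeta}{\bar\zeta}X+\frac{2}{\bar\zeta}\big(\alpha^2\psi_s-\gamma^2\psi_r\big)-\frac{4\alpha\gamma}{\bar\zeta^2}\big(r\psi_s-s\psi_r\big),\\
X&=\alpha^2\psi_{ss}+2\alpha\gamma\psi_{rs}+\gamma^2\psi_{rr}.
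\end{aligned} \tag{7}
$$

All inverse powers of $a$ cancel when $W$ is written in terms of $u$ and $z$, so the case $a=0$ is included.

The equation $(\Delta f')'=\ell(\ell+1)f$ has a polynomial solution $f_\ell\simeq r^\ell$ and a decaying solution $\hat f_\ell\simeq r^{-\ell-1}$. They are Legendre functions of $x/\sigma$, where $x=r-M$ and $\sigma^2=M^2-a^2$. For $\ell\ge2$ we define

$$
R_\ell=\frac{\Delta^2f_\ell''}{\ell(\ell-1)},\qquad
\hat R_\ell=\frac{\Delta^2\hat f_\ell''}{(\ell+1)(\ell+2)},\qquad
Y_\ell=\frac{(\ell-2)!}{(\ell+2)!}\,n^2P_\ell''(z). \tag{8}
$$

Then $Y_\ell''=P_\ell$, and both $R_\ell Y_\ell$ and $\hat R_\ell Y_\ell$ solve Eq. (6). We put $\eta_\ell=1$ for even $\ell$ and $\eta_\ell=-i$ for odd $\ell$, and define the growing and decaying modes

$$
u_\ell=\eta_\ell R_\ell Y_\ell,\qquad \hat u_\ell=\eta_\ell\hat R_\ell Y_\ell .
$$

Appendix A also shows that for $r<r_{\rm m}$, up to a stationary gauge transformation,

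$$
h=\sum_{\ell\ge2}h[c_\ell u_\ell]+\mathcal L_\xi g,\qquad \xi=-t\,(z_{\rm in}\partial_t+\Omega_{\rm in}\partial_\phi). \tag{9}
$$

As in Ref. [4], $z_{\rm in}$ and $\Omega_{\rm in}$ are the redshift and the angular velocity of the interior frame. The complex constants $c_\ell$ are the tidal moments.

### B. Separation of the perturbation

The denominators in Eq. (7) couple $r$ and $z$, so $\langle W\rangle$ appears to be a genuine double integral. We now show that they belong to a total derivative. Related results on separating the Teukolsky source and time-dependent metric perturbations can be found in Refs. [19]. The argument below does not use them.

Define

$$
\begin{gathered}
q_\alpha=\alpha^2+2E\alpha+1,\qquad q_\gamma=\gamma^2+2E\gamma+1,\qquad N=\alpha\gamma+E(\alpha+\gamma)+1,\\
d=\alpha-\gamma,\qquad F=\psi_r+\psi_s,\qquad \Delta_0=s^2+a^2 .
\end{gathered}
$$

They satisfy $q_\alpha+q_\gamma-2N=d^2$. **For every solution of Eq. (6), along every timelike geodesic,**

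$$
W=\widetilde W+\dot G,\qquad G=\frac{2\,d\,F}{M\bar\zeta}, \tag{10}
$$

where

$$
M\widetilde W=-MX+\zeta\big(q_\gamma\psi_{rr}+2N\psi_{rs}+q_\alpha\psi_{ss}\big)+2(N-q_\gamma)\psi_r+2(q_\alpha-N)\psi_s . \tag{11}
$$

To prove this, we write the geodesic equations in the new variables. Equation (1) gives

$$
\begin{aligned}
\Delta\alpha^2+2A(r)\alpha+r^2+K&=0,& \dot r&=\Delta\alpha+A(r),& \dot\alpha&=M\alpha^2-rq_\alpha,\\
\Delta_0\gamma^2+2A(s)\gamma+s^2+K&=0,& \dot s&=\Delta_0\gamma+A(s),& \dot\gamma&=-sq_\gamma .
\end{aligned} \tag{12}
$$

We subtract the two constraints and use $A(r)-A(s)=E\Sigma$ and $\Delta-\Delta_0=\Sigma-2Mr$. This yields

$$
2d\,\dot r=\Delta d^2+2Mr\gamma^2-\Sigma q_\gamma,\qquad
2d\,\dot s=-\Delta_0d^2+2Mr\alpha^2-\Sigma q_\alpha .
$$

Adding these two relations, and separately using the last column of Eq. (12), we get

$$
d\,\dot{\bar\zeta}=2Mr\alpha\gamma-\Sigma N,\qquad
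\dot d+\zeta N=M\alpha^2-\tfrac12\bar\zeta(q_\alpha-q_\gamma)-\tfrac12\zeta d^2 .
$$

By the first of these, the double poles of $W$ and $\dot G$ cancel:

$$
\bar\zeta(W-\dot G)=\zeta X+2\alpha^2\psi_s+(4\alpha\gamma-2\gamma^2)\psi_r-\frac2M\Big[(\dot d+\zeta N)F+d\,\dot rF_r+d\,\dot sF_s\Big].
$$

We insert the other three relations and use $\gamma^2F_r+\alpha^2F_s=X+d^2\psi_{rs}$. The result is

$$
\begin{aligned}
\bar\zeta(W-\dot G)={}&-\bar\zeta X+\frac{\bar\zeta}{M}\Big[(q_\alpha-q_\gamma)F+\zeta(q_\gamma F_r+q_\alpha F_s)\Big]\\
&+\frac{d^2}{M}\Big[\zeta F-2M\psi_r-\Delta\psi_{rr}+\Delta_0\psi_{ss}-\Sigma\psi_{rs}\Big].
\end{aligned}
$$

In these variables $\mathcal T\psi=\Delta\psi_{rr}-\Delta'\psi_r-\Delta_0\psi_{ss}+2s\psi_s$. The last bracket therefore equals $-\bar\zeta(\psi_r-\psi_s+\zeta\psi_{rs})-\mathcal T\psi$, and Teukolsky's equation removes the remaining pole. Dividing by $\bar\zeta$ gives Eq. (11).

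### C. The Hamiltonian

For $u=R(r)Y(z)$, Eq. (11) is a finite sum of products of radial and polar functions. Terms odd in $p_r$, $p_z$ or $z$ average to zero. Under the average we may thus substitute

$$
\alpha\to-\frac A\Delta,\qquad \gamma\to\frac{D}{an},\qquad \gamma^2\to\frac{D^2-U}{a^2n^2},
$$

$$
q_\alpha\to\frac{V+B^2}{\Delta^2}+\kappa,\qquad q_\gamma\to\frac{L^2-U}{a^2n^2}+\kappa,\qquad N\to\frac{BL}{an\Delta}+\kappa .
$$

Averaging the derivatives of $\alpha R$ and $\gamma Y$ gives two more relations:

$$
\langle(rq_\alpha-M\alpha^2)R\rangle=\langle VR'/\Delta\rangle,\qquad a^2\langle zq_\gamma Y\rangle=\langle UY'/n\rangle .
$$

Let $Z_\ell=\delta E[h[u_\ell]]$, and drop the index $\ell$ on $R$ and $Y$. For even $\ell$ the average $\langle W\rangle$ of the mode $RY$ is real, and

$$
\begin{aligned}
M\Upsilon_tZ_\ell={}&\Big\langle\frac{VR'}{\Delta}\Big\rangle\langle Y''\rangle+M\langle R''\rangle\Big\langle\frac{(D^2-U)Y}{n^2}\Big\rangle
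-\langle rR''-2R'\rangle\Big\langle\frac{(L^2+a^2\kappa n^2-U)Y}{n^2}\Big\rangle\\
&-2aL\Big\langle\frac{BR'}{\Delta}\Big\rangle\Big\langle\frac{Y-zY'}{n}\Big\rangle-2a^2\kappa\langle R'\rangle\langle Y-zY'\rangle .
\end{aligned} \tag{13}
$$

For odd $\ell$ it is imaginary, and

$$
\begin{aligned}
M\Upsilon_tZ_\ell={}&a\langle R''\rangle\Big\langle\frac{UY'}{n}\Big\rangle+a\Big\langle\Big(\frac{V+B^2}{\Delta^2}+\kappa\Big)R\Big\rangle\langle2Y'-zY''\rangle
+2M\Big\langle\frac{AR'}{\Delta}\Big\rangle\Big\langle\frac{DY'}{n}\Big\rangle\\
&+2L\Big\langle\frac{B(rR'-R)}{\Delta}\Big\rangle\Big\langle\frac{Y'}{n}\Big\rangle+2a\kappa\langle rR'-R\rangle\langle Y'\rangle .
\end{aligned} \tag{14}
$$

In both cases $\delta E[h[iu_\ell]]=0$. Only the moments $Q_\ell=\operatorname{Re}c_\ell$ therefore matter, at any spin. They are the even mass moments and the odd current moments of the tide. Inserting Eq. (9) into Eq. (5) gives our main result,

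$$
\boxed{\;H(\mathbf J)=(1-z_{\rm in})\,E(\mathbf J)+\Omega_{\rm in}L+\sum_{\ell\ge2}Q_\ell\,Z_\ell(\mathbf J).\;} \tag{15}
$$

Its coefficients are derived in Appendix A. With $\mathcal U[k]=-\frac12\int T^{\mu\nu}k_{\mu\nu}\,\Sigma\,dr\,dz\,d\phi$, they are

$$
z_{\rm in}=-\,\mathcal U[\partial_Mg],\qquad \Omega_{\rm in}=\mathcal U[\partial_Sg],\qquad Q_\ell=-\,\mathcal U\big[h[\hat u_\ell]\big]. \tag{16}
$$

Here the Kerr metric $g$ is regarded as a function of $M$ and $S$.

The polynomial $R_\ell$ is divisible by $\Delta^2$, and $Y_\ell$ is divisible by $n^2$. Every bracket in Eqs. (13) and (14) is thus the average of a polynomial in one variable. Appendix B reduces all of them to three numbers: $\Upsilon_tZ_\ell$ is bilinear in $(1,\langle r\rangle,\langle r^2\rangle)$ and $(1,\langle z^2\rangle)$, with coefficients rational in $M,a,E,L,K$. No transcendental function appears beyond those in the Kerr frequencies.

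The transformation to the new action-angle coordinates also follows from Eq. (10). Apart from the linear change of $t$ and $\phi$ generated by $\xi$, Eq. (4) is solved by

$$
\chi=\operatorname{Re}\sum_\ell c_\ell\Big[G_\ell+\sum_{(j,k)\neq(0,0)}\frac{\widetilde W_{\ell jk}\,e^{i(jq_r+kq_\theta)}}{i(j\Upsilon_r+k\Upsilon_\theta)}\Big]. \tag{17}
$$

Here $G_\ell$ and $\widetilde W_\ell$ belong to $u_\ell$. Each coefficient $\widetilde W_{\ell jk}$ is a finite sum of products of one-dimensional Fourier coefficients.

### D. Validity of the result

For $y>1$, the Laplace and Heine integrals bound the Legendre functions of the first and second kind by $\ell$-independent multiples of $(y+\sqrt{y^2-1})^{\pm\ell}$. Derivatives cost only powers of $\ell$, and so does the product of the normalizations of $f_\ell$ and $\hat f_\ell$. Hence $|Q_\ell Z_\ell|$ is bounded by a power of $\ell$ times $\varrho^\ell$, where

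$$
\varrho=\frac{r_1-M+\sqrt{\Delta(r_1)}}{r_{\rm m}-M+\sqrt{\Delta(r_{\rm m})}}<1 . \tag{18}
$$

The series (15) thus converges for every bound orbit inside the matter. The matter need not be far away.

The perturbation is analytic on each torus, so its Fourier coefficients decay exponentially. The series (17) therefore converges when $\Upsilon_r/\Upsilon_\theta$ is Diophantine, which holds for almost all tori. Near a resonance the resonant harmonics must be kept in the Hamiltonian. For non-axisymmetric matter this includes the permanent degeneracy $\Upsilon_\theta=|\Upsilon_\phi|$ at $a=0$.

Each $Z_\ell$ has a finite limit at the separatrix, namely its value on the limiting unstable spherical orbit. Its derivatives at fixed actions need not stay finite there, since the perturbation moves the separatrix. Section V C shows how to treat marginal stability.

## IV. Stars and rings as sources

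### A. A star on a generic orbit

Let the matter be a star of mass $m_*$ on a bound geodesic with actions $\mathbf J_*$, whose pericenter exceeds $r_1$. For its averaged stress-energy, $\mathcal U[k]$ is $m_*$ times the expression $\delta E[k]$ of Eq. (5), evaluated on the stellar orbit. For $k=\partial_Mg$ and $k=\partial_Sg$, that expression is the derivative of $E_*=E(\mathbf J_*;M,S)$ at fixed actions.

The identity (10) also holds for the decaying modes. So $\hat Z_\ell=\delta E[h[\hat u_\ell]]$ is given by Eqs. (13) and (14) with $R=\hat R_\ell$. For an inner body of mass $m$, Eq. (15) then gives the interaction energy

$$
\boxed{\;H_{\rm int}=m\,m_*\Big[E\,\frac{\partial E_*}{\partial M}+L\,\frac{\partial E_*}{\partial S}-\sum_{\ell\ge2}Z_\ell(\mathbf J)\,\hat Z_\ell(\mathbf J_*)\Big].\;} \tag{19}
$$

This is exact in the spin and in the sizes, eccentricities and inclinations of both orbits. By the reciprocity shown in Appendix A, the same function gives the frequency shifts of the star caused by the inner body. A cluster, or a disk made of circular orbits, is obtained by summing over $\mathbf J_*$.

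The first two terms follow by differentiating Eq. (1). With all quantities evaluated on the stellar orbit,

$$
\begin{aligned}
\Upsilon_t\,\partial_ME|_a&=-\Big\langle \frac{r(V+A^2)}{\Delta^2}\Big\rangle,\\
\Upsilon_t\,\partial_aE|_M&=\Big\langle \frac{a(V+A^2)}{\Delta^2}+\frac{(L-2aE)A}{\Delta}-ED+az^2\Big\rangle .
\end{aligned} \tag{20}
$$

One then uses $\partial_S=M^{-1}\partial_a$ and $\partial_M|_S=\partial_M|_a-(a/M)\partial_a$. For equatorial sources, the constants $z_{\rm in}$ and $\Omega_{\rm in}$ were found earlier by other means, as the gauge completion in self-force theory [20].

Since $\hat R_\ell$ contains a logarithm, an eccentric stellar orbit requires one-dimensional quadratures. They are needed only once, because they do not depend on the inner orbit.

### B. A ring at finite radius

For a ring of free particles on a circular equatorial orbit, no average is needed. Setting $s=0$ in Eq. (7) gives

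$$
\Upsilon_t\hat Z_\ell=
\begin{cases}
P_\ell(0)\Big[\dfrac{A^2\hat R_\ell}{\Delta^2}+\dfrac{D^2(\hat R_\ell''-2\hat R_\ell'/r)}{(\ell-1)(\ell+2)}\Big],&\ell\text{ even},\\[3mm]
\dfrac{2P_\ell'(0)}{\ell(\ell+1)}\,\dfrac A\Delta\Big[D\Big(\hat R_\ell'-\dfrac{2\hat R_\ell}{r}\Big)-\dfrac{aA\hat R_\ell}{r\Delta}\Big],&\ell\text{ odd}.
\end{cases} \tag{21}
$$

All moments $Q_\ell=-m_*\hat Z_\ell$ are thus elementary functions of the ring radius. For example, the quadrupole uses

$$
\hat R_2=\frac{5}{8\sigma^5}\Big[\frac32\Delta^2\ln\frac{x+\sigma}{x-\sigma}-\sigma x(3x^2-5\sigma^2)\Big].
$$

For $a=0$, a ring of radius $r_*$ has Komar mass $\mathcal M=m_*(1-M/r_*)\,dt/d\tau$ and angular momentum $\mathcal J=m_*L_*$. With $x_*=r_*-M$, Eqs. (20) and (21) give

$$
z_{\rm in}=\frac{\mathcal M}{x_*},\qquad \Omega_{\rm in}=\frac{2\mathcal J}{r_*^3},\qquad Q_2=\frac{\mathcal M}{2x_*^3}\Big(1+\frac{9M^2}{14x_*^2}+\dots\Big).
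$$

At large $r_*$ these reduce to the three parameters of Ref. [4], whose $Q$ is our $2Q_2$.

## V. Results

### A. The quadrupole at arbitrary spin

For $\ell=2$ we have $R_2=\Delta^2$ and $Y_2=n^2/8$. With $\epsilon=2E^2-1$, Appendix B brings Eq. (13) to the form

$$
\begin{aligned}
\Upsilon_tZ_2={}&\Big\langle\Sigma\Big[\frac\epsilon2\big(r^2(3z^2-1)+a^2(z^2-3)\big)+2aEL\Big]\Big\rangle-M\langle r-M\rangle\langle D^2-U\rangle\\
&+M\Big\langle r\big[r^2(3z^2-1)-a^2(1+z^2)+2a^2\epsilon z^2n-4aELz^2\big]\Big\rangle .
\end{aligned} \tag{22}
$$

This formula covers all bound orbits at all spins. Both the setting of Ref. [4] and that of Ref. [10] are special cases.

### B. Nodal precession around a Schwarzschild black hole

For $a=0$ the total angular momentum is $\sqrt K=J_\theta+|L|$. The inclination obeys $\cos I=L/\sqrt K$, and $\langle z^2\rangle=\frac12\sin^2I$. Equation (22) becomes

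$$
Z_2=\frac{1-3\cos^2I}{4}\,\mathcal F,\qquad
\mathcal F=\frac{\langle\epsilon r^4+2Mr^3+2MK(r-M)\rangle}{E\,\langle r^3/(r-2M)\rangle}. \tag{23}
$$

The function $\mathcal F$ depends only on $J_r$ and $K$. The node advances at the rate $\partial H/\partial L$, taken at fixed $J_r$ and $K$. Through quadrupole order,

$$
\Omega_{\rm node}=\Omega_{\rm in}-\frac{3Q_2\,\mathcal F\cos I}{2\sqrt K}. \tag{24}
$$

Reference [4] evaluated this rate for near-circular, near-equatorial orbits. Equation (24) holds for every bound orbit. Such orbits have $E^2\ge8/9$, so $\mathcal F>0$. A quadrupole with $Q_2>0$ therefore always drives the node against the azimuthal motion, all the way down to the separatrix.

### C. The innermost stable spherical orbit

We follow the Legendre-transform argument used in self-force theory [17]. Fix $J_\theta$ and label the spherical orbits by $\Omega=\Omega_\phi$. Along this family $L=-d(H-\Omega L)/d\Omega$, and marginal stability occurs where $dL/d\Omega=0$. At fixed $\Omega$, the first-order change of $H-\Omega L$ is $\delta E$. Wherever $\Omega$ is a regular label and $d^2L/d\Omega^2\ne0$, the marginal frequency therefore shifts by

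$$
\delta\Omega=-z_{\rm in}\Omega+\Omega_{\rm in}+\sum_{\ell\ge2}Q_\ell\,\frac{d^2Z_\ell/d\Omega^2}{d^2L/d\Omega^2}. \tag{25}
$$

This applies at any spin and inclination. It contains no inverse radial frequency, which was the source of the divergence noted in Ref. [4].

For equatorial orbits at $a=0$, Eq. (23) gives

$$
Z_2=-\frac{(r-M)(r^2-2Mr+2M^2)}{2\sqrt{r(r-3M)}} .
$$

The quadrupole part of Eq. (25) at $r=6M$ is then $\delta\Omega/\Omega=-491\,M^2Q_2$, in agreement with Refs. [8].

## VI. Summary and discussion

We have found the action-angle Hamiltonian of a test body orbiting a Kerr black hole inside an arbitrary light matter distribution. Compared with Ref. [4], the hole may spin, the eccentricity expansion is eliminated, and all multipoles of matter at a finite distance are included. Compared with Ref. [10], the orbit is generic and the tidal moments are computed from the source in full relativity. For two non-crossing orbits, the interaction reduces to the sum of products (19).

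Three limitations remain. The result is linear in the mass of the matter. It requires vacuum between the hole and the apocenter, so it does not cover a body moving through a disk or a halo. Finally, it is conservative. The matter also changes the gravitational-wave fluxes, and this affects the inspiral phase at the same order [7]. We have not computed that correction, and a complete waveform model will need it together with Eq. (15).

## Appendix A: Derivation of the perturbed field

### 1. The metric of a Hertz potential

In this subsection only, $D$, $\delta$ and the spin coefficients have their Newman-Penrose meaning in the Kinnersley tetrad. The reconstruction operator [18] is

$$
\begin{aligned}
(\mathcal S^\dagger\Psi)_{\mu\nu}=\big\{&-l_\mu l_\nu(\delta+\bar\alpha+3\beta-\tau)(\delta+4\beta+3\tau)-m_\mu m_\nu(D-\rho)(D+3\rho)\\
&+l_{(\mu}m_{\nu)}\big[(D+\bar\rho-\rho)(\delta+4\beta+3\tau)+(\delta-\bar\alpha+3\beta-\bar\pi-\tau)(D+3\rho)\big]\big\}\Psi .
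\end{aligned}
$$

On functions of $r$ and $\theta$ we have $D=\partial_r$ and $\delta=\partial_\theta/(\sqrt2\bar\zeta)$. The coefficients are

$$
\rho=-D\ln\zeta,\quad \tau=-\delta\ln\zeta,\quad \bar\pi=\delta\ln\bar\zeta,\quad \beta=\tfrac12\delta\ln\sin\theta,\quad \bar\alpha=\bar\pi-\beta .
$$

For $\Psi=u/n$, the factors of $-l_\mu l_\nu$, $-m_\mu m_\nu$ and $l_{(\mu}m_{\nu)}$ are, in this order,

$$
\frac{u_{zz}-2\zeta_zu_z/\zeta}{2\bar\zeta^2},\qquad \frac{u_{rr}-2u_r/\zeta}{n},\qquad -\frac{\sqrt2}{\bar\zeta\sin\theta}\Big(u_{rz}-\frac{\Sigma_zu_r+\Sigma_ru_z}{\Sigma}\Big).
$$

In the notation of the main text, $l^\mu p_\mu=\alpha$ and $m^\mu p_\mu=ia\gamma\sin\theta/(\sqrt2\bar\zeta)$. Contracting gives $\Sigma(\mathcal S^\dagger\Psi)^{\mu\nu}p_\mu p_\nu=-W/2$. We define $h[u]=4\operatorname{Re}\mathcal S^\dagger\Psi$, which yields Eq. (7).

### 2. The field inside the matter

We use two known results.

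* The Weyl scalar $\psi_0$ of $h[u]$ is a nonzero real constant times $\partial_r^4\bar u/n$ [21].
* A stationary vacuum perturbation that is regular on the axis and has $\psi_0=0$ is a combination of $\partial_Mg$, $\partial_Sg$ and pure gauge [22].

For $r<r_{\rm m}$, expand the scalar $\psi_0$ of $h$ in the spin-weighted harmonics $Y_\ell/n$. The radial solutions are $f_\ell''$ and $\hat f_\ell''$. Smoothness on the horizon requires $\Delta^2\psi_0$ to be smooth there. This excludes $\hat f_\ell''$, because $\Delta^2\hat f_\ell''$ contains $\Delta^2\ln\Delta$.

Since $\partial_r^4R_\ell$ is a nonzero multiple of $f_\ell''$, we can choose the $c_\ell$ so that $\sum h[c_\ell u_\ell]$ has the same $\psi_0$ as $h$. The harmonic coefficients of $\psi_0$ are bounded on every sphere inside $r_{\rm m}$. This sum therefore converges geometrically, with its derivatives, at smaller radii.

The remainder has no mass or angular momentum, so it equals $\mathcal L_\xi g$. Because it is stationary and axisymmetric, $[\partial_t,\xi]$ and $[\partial_\phi,\xi]$ are Killing vectors. The second vanishes, as $\xi$ is periodic in $\phi$. This proves Eq. (9).

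### 3. The coefficients

Let $\mathcal E$ be the linearized Einstein operator. It obeys $k\cdot\mathcal Eh-h\cdot\mathcal Ek=\nabla_\mu j^\mu$, where the current $j$ is antisymmetric in $k$ and $h$. Let $(k,h)$ be the inward flux of $j$ per unit $t$ through a surface of constant $r$. For stationary fields it is independent of $r$ wherever both are vacuum solutions.

If $k$ is a vacuum solution of order $1/r$, the flux vanishes at infinity. On a sphere inside the matter we then have

$$
(k,h)=-16\pi\,\mathcal U[k]. \tag{A1}
$$

We evaluate the left-hand side for the two kinds of term in Eq. (9).

*Hertz modes.* Let $\vartheta(r)$ fall smoothly from 1 to 0 across a shell. Then $(k,h[u])=\int k\cdot\mathcal E\,h[\vartheta u]$. Wald's adjoint identity [18] states that $\mathcal E\mathcal S^\dagger$ is the Teukolsky operator followed by the adjoint of the map $k\mapsto\psi_0[k]$. The function $\mathcal T(\vartheta u)$ is supported in the shell, so integration by parts gives

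$$
(k,h[u])\propto\operatorname{Re}\int\psi_0[k]\,\frac{\mathcal T(\vartheta u)}{n}\,dr\,dz, \tag{A2}
$$

with a real constant of proportionality. Hertz modes therefore pair to zero with $\partial_Mg$, $\partial_Sg$ and pure gauge, all of which have $\psi_0=0$. Orthogonality of the $Y_\ell/n$ also gives

$$
\big(h[\hat u_\ell],h[c\,u_{\ell'}]\big)=N_\ell\,\delta_{\ell\ell'}\operatorname{Re}c . \tag{A3}
$$

We may evaluate $N_\ell$ as $r\to\infty$. The two fields scale there as $r^{-\ell-1}$ and $r^{\ell}$, so only their leading terms contribute. Those terms do not contain $M$ or $a$. Hence $N_\ell$ has its flat-space value.

*Gauge term.* The current $j(k,\mathcal L_\xi g)$ is the divergence of a two-form linear in $\xi$. For a Killing vector, the integral of this form over a sphere is the corresponding conserved charge of $k$ [23]. We apply Stokes' theorem between $t$ and $t+1$. The vector $\xi$ changes by the Killing vector $-z_{\rm in}\partial_t-\Omega_{\rm in}\partial_\phi$ between the two ends. Thus

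$$
(k,\mathcal L_\xi g)=N_0\big(z_{\rm in}\,\delta M[k]-\Omega_{\rm in}\,\delta S[k]\big), \tag{A4}
$$

where $N_0$ is a universal constant. Together with Eq. (A2), this also shows that Hertz modes carry no mass or angular momentum, as used above.

*Normalization.* Take a static mass $m_*$ at $(r_*,z_*)$ in flat space, smeared in $\phi$. Its Newtonian potential gives $z_{\rm in}=m_*/r_*$. It also shows that the mode $R_\ell Y_\ell$ has amplitude $-m_*P_\ell(z_*)/r_*^{\ell+1}$. Directly from the definition of $\mathcal U$,

$$
\mathcal U[\partial_Mg]=-\frac{m_*}{r_*},\qquad \mathcal U\big[h[\hat R_\ell Y_\ell]\big]=\frac{m_*P_\ell(z_*)}{r_*^{\ell+1}} .
$$

The common phase $\eta_\ell$ drops out of Eq. (A3). Equation (A1) therefore requires $N_0=N_\ell=16\pi$. Returning to Kerr and choosing $k=\partial_Mg$, $\partial_Sg$ and $h[\hat u_\ell]$ in Eq. (A1) proves Eq. (16).

*Reciprocity.* Let $k$ be the field of the averaged inner orbit. Close to the hole, both $k$ and $h$ have the form (9). By Eq. (A2), the pairing of two growing modes is symmetric in their amplitudes. Since the pairing is also antisymmetric, it vanishes. The other pairings vanish by Eqs. (A2) and (A4). Green's identity then gives $\int k\cdot T_{\rm outer}=\int h\cdot T_{\rm inner}$, as stated in Sec. IV A.

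## Appendix B: Orbital averages

The averages of $d(r^j\dot r)/d\lambda$ and $d(z^j\dot z)/d\lambda$ vanish. By Eq. (2), for $j\ge0$,

$$
\begin{aligned}
(j+2)\kappa\langle r^{j+3}\rangle&=(2j+3)M\langle r^{j+2}\rangle-(j+1)b\langle r^{j+1}\rangle+(2j+1)MK\langle r^j\rangle-ja^2C\langle r^{j-1}\rangle,\\
(j+2)a^2\kappa\langle z^{j+3}\rangle&=(j+1)b\langle z^{j+1}\rangle-jC\langle z^{j-1}\rangle .
\end{aligned} \tag{B1}
$$

Odd powers of $z$ average to zero, so only $\langle r\rangle$, $\langle r^2\rangle$ and $\langle z^2\rangle$ remain. For $a=0$ the second relation fixes all polar averages by itself.

Let $r_1\ge r_2>r_3\ge r_4$ be the roots of $V$, and let $z_-^2\le z_+^2$ be the roots of $U$ as a polynomial in $z^2$. Set

$$
\nu=\frac{r_1-r_2}{r_1-r_3},\qquad k_r^2=\nu\,\frac{r_3-r_4}{r_2-r_4},\qquad k_z=\frac{z_-}{z_+}.
$$

In terms of the complete elliptic integrals $\mathsf K$, $\mathsf E$ and $\Pi$, the integrals of Ref. [3] give

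$$
\begin{aligned}
\langle r\rangle&=r_3+(r_2-r_3)\frac{\Pi(\nu,k_r)}{\mathsf K(k_r)},\qquad \langle z^2\rangle=z_+^2\Big[1-\frac{\mathsf E(k_z)}{\mathsf K(k_z)}\Big],\\
\langle r^2\rangle&=\frac M\kappa\langle r\rangle+\frac12\Big[(r_1-r_3)(r_2-r_4)\frac{\mathsf E(k_r)}{\mathsf K(k_r)}-r_1r_2-r_3r_4\Big].
\end{aligned} \tag{B2}
$$

Our convention is $\Pi(\nu,0)=\pi/(2\sqrt{1-\nu})$.

We now derive Eq. (22). Write $y=\langle z^2\rangle$. For $\ell=2$, Eq. (13) reads

$$
\begin{aligned}
2M\Upsilon_tZ_2={}&4(3y-1)\langle xV\rangle-w_1\langle x^3+\sigma^2x\rangle-2w_2\langle x\Delta\rangle-2aL(1+3y)\langle xB\rangle\\
&+M\big(\langle D^2-U\rangle-w_1\big)\langle3x^2-\sigma^2\rangle .
\end{aligned}
$$

Using $3a^2\kappa\langle z^4\rangle=2by-C$, the polar factors are

$$
\begin{aligned}
w_1&=\langle L^2+a^2\kappa n^2-U\rangle=b-2C+(b-2a^2\kappa)y,\\
w_2&=a^2\kappa\langle n(1+3z^2)\rangle=a^2\kappa+C+2(a^2\kappa-b)y .
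\end{aligned}
$$

Since $d(\Delta\dot r)/d\lambda$ averages to zero, $4\langle xV\rangle=\langle2xV-\Delta V'/2\rangle$. Explicitly,

$$
4\langle xV\rangle=\big\langle M\epsilon r^4+(2M^2+2a^2\kappa-b)r^3+3M(K-a^2)r^2+(a^2b-2a^2C-2M^2K)r+Ma^2(2C-K)\big\rangle .
$$

After this substitution, the terms without a factor $M$ add up to $-2a^2(1-y)\langle2\kappa r^3+br\rangle$. By $\langle V'\rangle=0$, this equals $-2Ma^2(1-y)\langle3r^2+K\rangle$. We divide by $M$ and use $K=b-2aEL+a^2\epsilon$. The coefficients in $2\Upsilon_tZ_2$ are then as follows.

| Average | Coefficient |
|---|---|
| $\langle r^4\rangle$ | $\epsilon(3y-1)$ |
| $\langle r^3\rangle$ | $2M(3y-1)$ |
| $\langle r^2\rangle$ | $3a^2\epsilon(\langle z^4\rangle-1)+4aEL$ |
| $\langle r\rangle$ | $-2M\big[\langle D^2-U\rangle+a^2(1+y)-2a^2\epsilon(y-\langle z^4\rangle)+4aELy\big]$ |
| $1$ | $2M^2\langle D^2-U\rangle+4a^3ELy+a^4\epsilon(\langle z^4\rangle-3y)$ |

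Their sum is twice the right-hand side of Eq. (22).

## Appendix C: Limits of the result

*Regge-Wheeler gauge.* For $a=0$, let $f=1-2M/r$. The unit quadrupolar tide has $h_{tt}=-2f^2r^2P_2$ and $h_{rr}=-2r^2P_2$, and it multiplies the angular metric by $1-2(r^2-2M^2)P_2$. Thus

$$
\delta H_\lambda=P_2\,\big[E^2r^4+V+K(r^2-2M^2)\big].
$$

Inserting $V$ reproduces Eq. (23) without a Hertz potential.

*Weak field.* For even $\ell$, $Z_\ell$ and $\hat Z_\ell$ tend to the time averages of $r^\ell P_\ell$ and $r^{-\ell-1}P_\ell$. Equation (19) then becomes the multipole expansion of the averaged Newtonian energy. For odd $\ell$ and circular equatorial orbits with speeds $v$ and $v_*$, Eq. (21) and its analogue with $R_\ell$ give

$$
-Z_\ell\hat Z_\ell=\frac{4vv_*\,P_\ell'(0)^2}{\ell(\ell+1)}\,\frac{r^\ell}{r_*^{\ell+1}} .
$$

Together with $L\,\partial_SE_*=2LL_*/r_*^3$, these terms sum to the average of $4\,\mathbf v\cdot\mathbf v_*/|\mathbf x-\mathbf x_*|$. This is the known gravitomagnetic interaction.

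*Horizon geometry.* For $a=0$, a ring adds the Weyl potential $\Phi(z)=-\mathcal M/\sqrt{x_*^2-M^2n}$ on the horizon. It stretches the horizon in the $\theta$ direction by the relative amount $\Phi(z)-\Phi(1)$ at fixed area [24]. Equation (7) gives this stretching as $-\sum_{\ell\ \rm even}Q_\ell R_\ell''(2M)Y_\ell/n$. Projecting on $\ell=2$,

$$
Q_2=-\frac{15}{16M^2}\int_{-1}^1n\,[\Phi(z)-\Phi(1)]\,dz=\frac{\mathcal M}{2x_*^3}\Big(1+\frac{9M^2}{14x_*^2}+\dots\Big).
$$

This agrees with Sec. IV B and checks Eq. (16) beyond the Newtonian limit.
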